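\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\G}{\mathrm{G}}
\DeclareMathOperator*{\argmin}{arg\,min}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
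\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Stability of Kernel Reconstruction\\ for Arbitrary Viewing Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kernel reconstruction recovers an object from discrete and noisy X-ray data by penalized regression in a reproducing kernel Hilbert space. The stability theorem of Yun and Panaretos bounds its worst-case error in the norm of that space, where the error cannot tend to zero. For kernels of Sobolev type, we determine the order of the error in every Sobolev norm from $\cL_2$ up to the native one. In the plane, the result holds for every finite set of viewing angles, every quasi-uniform detector mesh and every noise level, with constants independent of all three, and no other method achieves a better order. The error is governed by a Christoffel function of the angles, in which the detector enters as a tolerance. The supremum of its reciprocal controls bounded noise, and the mean controls Gaussian noise, for which we use a weighted form of the method. Closed formulas follow for a missing wedge of variable width and for random angles. In higher dimensions the same description holds above an explicit noise threshold, and also for separated axes at moderate resolution. It cannot hold in general: rotating the detector within its own plane can change the optimal error by a power of the pixel size.
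\end{abstract}

\section{Introduction}

Our aim is to determine how accurately an object can be recovered from a \emph{given} collection of discrete and noisy projection images, however irregular the viewing angles, and to show that kernel reconstruction attains this accuracy. The answer is a single integer, the resolution of the design. It is computed from an extremal problem for polynomials on the sphere.

The X-ray transform of a function $f$ on the unit ball $\bB^n$, extended by zero, at orientation $R\in SO(n)$ is
\[
\sP_Rf(\vx)=\int_{\bR} f(R^\top[\vx:z])\rd z,\qquad \vx\in\bR^{n-1},
\]
where $[\vx:z]\in\bR^n$ is the vector $\vx$ with $z$ appended. A scanner with orientations $R_i$ and mesh points $\vx_j$ records
\begin{equation}\label{eq:data}
y_{ij}=\sP_{R_i}f^0(\vx_j)+\varepsilon_{ij},\qquad 1\le i\le N,\quad 1\le j\le M.
\end{equation}
Yun and Panaretos \cite{YP} take $f^0$ in a reproducing kernel Hilbert space (RKHS) $\bH$ and define the Kernel Reconstruction (KR)
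\begin{equation}\label{eq:KR}
\hat f^\nu=\argmin_{f\in\bH}\ \sum_{i,j}\big(y_{ij}-\sP_{R_i}f(\vx_j)\big)^2+\nu\|f\|_\bH^2 .
\end{equation}
Their representer theorem reduces \eqref{eq:KR} to a linear system with a Gram matrix $\mW$. Their stability theorem gives, for $\|f^0\|_\bH\le\rho$ and $\sum\varepsilon_{ij}^2\le\varepsilon^2$,
\begin{equation}\label{eq:YP}
\|\hat f^\nu-f^0\|_\bH^2\le\rho^2+\frac{\varepsilon^2}{d+2\nu},
\end{equation}
where $d$ is the least non-zero eigenvalue of $\mW$. This inequality is non-asymptotic and valid for every design. However, its right side is never below $\rho^2$, the worst squared error of the estimate $0$. For $\nu=\varepsilon^2/\rho^2$ it lies between $\rho^2$ and $3\rho^2/2$ whatever the design. The cause is the norm: if $\dim\bH=\infty$, some object of norm $\rho$ produces zero data.

We keep the generality of the design and measure the error in the whole Sobolev scale. For a kernel of Sobolev order $s$ in the plane, we prove that the worst-case error of KR in $H^\alpha$, $0\le\alpha\le s$, is of order
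\[
\rho\,L_*^{\alpha-s},
\]
where $L_*$ is the resolution of Definition \ref{def:res}, and that no method does better. The endpoint $\alpha=s$ recovers the order of \eqref{eq:YP}. The result compares with earlier work as follows.

\begin{itemize}
\item \textit{It is two-sided for each individual set of angles.} The closest error estimates are those of Natterer \cite{Nat80}, \cite[Ch.~IV]{Nat}, who treats Sobolev objects and discrete noisy data that cover the sinogram uniformly. Statistical rates for complete angular coverage go back to \cite{JS,KT}. For the RKHS method, rates under source conditions and random sampling are given in \cite{YCP}. Other bounds for finitely many measurements concern sparse objects \cite{AFST} or sufficiently fine sampling relative to a fixed subspace \cite{Ass}, and \cite{Kat,Ste} analyze discrete backprojection asymptotically. In our planar theorem the angles may leave gaps, cluster or repeat.

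\item \textit{It accounts for the detector.} For finitely many \emph{complete} projections, or a continuous range of angles, it is classical that the transform splits into finite-dimensional problems indexed by the polynomial degree \cite{Log,DG,Dav,Lou,CB}. Our use of polynomials descends from this work. Sampling destroys the splitting, because high frequencies can imitate low ones, and irregular angles amplify the effect. We show that in the plane the whole effect is captured by allowing polynomials of degree $L$ a tolerance $\sqrt{L/M}$.

\item \textit{It gives explicit transitions between regimes.} Restricted continuous data lead to logarithmic stability \cite{CDR,AB}, and this is unavoidable \cite{KRS}. We obtain the passage from H\"older to logarithmic rates uniformly in the width of a missing wedge, with discrete data. We also settle the order for the random angles used in the experiments of \cite{YP}. For instance, with $M=N$ and no noise, their resolution is $N\log\log N/\log N$.

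\item \textit{It identifies what changes with the dimension.} For $n\ge3$ and kernels that vanish suitably at the boundary, the description holds whenever the relative noise level is at least $h^s$, where $h$ is the pixel size. Below that level we show that the viewing axes and the mesh no longer determine the error.
\end{itemize}

Section \ref{sec:prelim} fixes the setting. Section \ref{sec:stab} defines the resolution and presents the planar theorem with its examples. Section \ref{sec:high} treats higher dimensions, and Section \ref{sec:concl} lists what remains open. Auxiliary results and all proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

We fix $n\ge2$, $s>n/2$ and $0\le\alpha\le s$, and use the following notation.
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm, and $\hat f(\xi)=\int e^{-\imath\vz^\top\xi}f(\vz)\rd\vz$ is the Fourier transform. Hats also mark estimators, as in \eqref{eq:KR}.
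\item $\|\cdot\|_\gamma$ is the norm of $H^\gamma(\bB^n)$, the space of restrictions of functions in $H^\gamma(\bR^n)$. On a whole Euclidean space, $|u|_\gamma$ is the $\cL_2$ norm of $|\xi|^\gamma\hat u$.
\item $\mathrm d\omega$ is the uniform probability measure on $\bS^{n-1}$, and $d(\cdot,\cdot)$ is the geodesic distance.
\item $\Pi_L$ is the space of restrictions to $\bS^{n-1}$ of real polynomials of degree at most $L$. Its dimension is $D_L\asymp(L+1)^{n-1}$.
\item $\vr_i=R_i^\top e_n$ is the $i$-th viewing axis, and $\cA f=(\sP_{R_i}f(\vx_j))_{ij}\in\bR^{NM}$.
\item Constants $c,C$ and those implied by $\lesssim$ and $\asymp$ depend only on $n,s,\alpha$, the kernel and the mesh ratio $\beta$ below, unless stated otherwise.
\end{itemize}

\subsection{Kernels and Meshes}

\begin{definition}
A kernel on $\bB^n$ with RKHS $\bH$ is a Sobolev kernel of order $s$ if
\begin{enumerate}
\item $\|f\|_s\lesssim\|f\|_\bH$ for all $f\in\bH$;
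\item every smooth $f$ with compact support in the open ball lies in $\bH$, and $\|f\|_\bH\lesssim\|f\|_{H^s(\bR^n)}$.
\end{enumerate}
It is clamped if, in addition, the zero extension of each $f\in\bH$ satisfies $\|f\|_{H^s(\bR^n)}\lesssim\|f\|_\bH$.
\end{definition}

Mat\'ern kernels restricted to the ball are Sobolev kernels. The Green function of a polyharmonic operator with Dirichlet conditions is clamped.

Put $h=M^{-1/(n-1)}$. We assume throughout that the mesh $\{\vx_j\}\subset\bB^{n-1}$ is \emph{quasi-uniform} with a fixed ratio $\beta\ge1$: its points are at least $h/\beta$ apart, and every point of $\bB^{n-1}$ is within $\beta h$ of one of them.

\subsection{Noise Models}

Let $\rho>0$, and let $\hat f$ be any estimator based on $\mY=(y_{ij})$. We consider two models, each with its own error and relative noise level $\eta$.
\begin{itemize}
\item[(B)] \textit{Bounded noise.} Here $\eta=\varepsilon/(\rho\sqrt{NM})$ and
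\[
\err(\hat f)=\sup\Big\{\|\hat f-f^0\|_\alpha:\ \|f^0\|_\bH\le\rho,\ \sum\varepsilon_{ij}^2\le\varepsilon^2\Big\}.
\]
\item[(G)] \textit{Gaussian noise.} The $\varepsilon_{ij}$ are independent $N(0,\sigma^2)$. Here $\eta=\sigma/(\rho\sqrt{NM})$ and
\[
\err(\hat f)=\sup\Big\{\big(\bE\|\hat f-f^0\|_\alpha^2\big)^{1/2}:\ \|f^0\|_\bH\le\rho\Big\}.
\]
\end{itemize}
The value $\eta=0$ is allowed, and KR with $\nu=0$ means the interpolant of least norm. In model (G) we use \emph{weighted} KR, which minimizes
\[
(\mY-\cA f)^\top\Omega\,(\mY-\cA f)+\nu\|f\|_\bH^2
\]
for a positive semidefinite matrix $\Omega$. The representer theorem is unchanged. With $\mW=\cA\cA^*$, the minimizer is $\cA^*\mathbf u$, where $(\Omega\mW+\nu\mathbf I)\mathbf u=\Omega\mY$.

\section{Stability}\label{sec:stab}

\subsection{Resolution of a Design}

By the Fourier slice theorem, the $i$-th image sees the frequencies in $\vr_i^\perp$. Let $\mu_i$ be the uniform probability measure on $\bS^{n-1}\cap\vr_i^\perp$, and put $\mu=N^{-1}\sum_i\mu_i$. When $n=2$, $\mu_i$ gives mass $1/2$ to each of $\pm\theta_i$, where $\theta_i=R_i^\top e_1$.

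\begin{definition}\label{def:res}
For an integer $L\ge1$ and a tolerance $\delta\ge0$, which may depend on $L$, define $\kappa_L:\bS^{n-1}\to(0,\infty]$ by
\begin{equation}\label{eq:chr}
\frac1{\kappa_L(\omega)}=\min\Big\{\int(|q|-\delta)_+^2\rd\mu:\ q\in\Pi_L,\ q(\omega)=1\Big\}.
\end{equation}
The noise amplification $V(L)$ in models (B) and (G) is, respectively,
\[
V_\B(L)=L^{2-n}\sup_\omega\kappa_L(\omega),\qquad V_\G(L)=L^2\int\kappa_L(\omega)\rd\omega .
\]
With the convention $0\cdot\infty=\infty$, the resolution is
\[
L_*=\min\{L\ge1:\ \eta^2L^{2s}V(L)\ge1\}.
\]
\end{definition}

The minimum in \eqref{eq:chr} exists because the functional is coercive on the image of $\Pi_L$ in $\cL_2(\mu)$. The polynomial $\prod_i\vr_i^\top\omega$ shows that $\kappa_N=\infty$ almost everywhere, so $L_*\le N$.

For $\delta=0$, \eqref{eq:chr} is the classical Christoffel function of $\mu$ \cite{Nev}, whose role in the stability of least squares is well known \cite{CDL}. A positive tolerance treats values below $\delta$ as unobserved. This models aliasing: a small enough trace in the data can be erased by a high-frequency perturbation of the object.

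\subsection{Kernel Reconstruction in the Plane}

\begin{theorem}[Sharp stability]\label{thm:plane}
Let $n=2$, let the kernel be a Sobolev kernel of order $s>1$, and take $\delta=\sqrt{L/M}$ in \eqref{eq:chr}. For all orientations $R_1,\dots,R_N$ and all $\eta\ge0$, in both noise models,
\begin{equation}\label{eq:main}
\inf_{\hat f}\err(\hat f)\asymp\rho\,L_*^{\alpha-s},
\end{equation}
where the infimum is over all estimators. In model (B), this order is attained by KR with $\nu=\varepsilon^2/\rho^2$. In model (G), it is attained by a weighted KR that does not depend on $\alpha$.
\end{theorem}

No relation between $N$, $M$ and $\eta$ is required. The constant polynomial shows that $L_*\le M$. Each value of $\kappa_L$ is found by minimizing a convex piecewise quadratic function of $2L+1$ variables, and the kernel plays no part in this computation. In model (B), KR reaches the resolution without knowing it.

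\begin{remark}
The upper bounds use only $\|f\|_s\lesssim\|f\|_\bH$. They therefore hold for the Gaussian kernel, with every $s>1$.
\end{remark}

\subsection{Illustrative Examples}\label{sec:ex}

For $\Delta>0$ put
\[
\ell_\Delta(x)=\frac{\log(1+\Delta x)}{\Delta},\qquad \Lambda_\B=\eta^{-2/(2s+1)},\qquad \Lambda_\G=\eta^{-2/(2s+3)} .
\]
The function $\ell_\Delta(x)$ is of order $x$ up to $x=1/\Delta$ and grows logarithmically afterwards.

\begin{corollary}[Missing wedge]\label{cor:wedge}
In Theorem \ref{thm:plane}, let the angles be $(\pi-\Delta)(i-1)/(N-1)$, $1\le i\le N$, where $\pi/N\le\Delta\le\pi/2$. Then, uniformly in $N,M,\eta$ and $\Delta$,
\begin{equation}\label{eq:wedge}
L_*\asymp1+
\begin{cases}
\min\{N,\ \ell_\Delta(M),\ \ell_\Delta(\Lambda_\B)\}&\text{in model (B)},\\[2pt]
\min\{N,\ \ell_\Delta(M),\ \Lambda_\G,\ \Delta^{-1}\log(1+\Lambda_\G)\}&\text{in model (G)}.
\end{cases}
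\end{equation}
\end{corollary}

The choice $\Delta=\pi/N$ is the equiangular grid. There \eqref{eq:wedge} reduces to $1+\min\{N,M,\Lambda\}$ with $\Lambda=\Lambda_\B$ or $\Lambda_\G$, which gives the classical exponents of \cite{Nat80,KT}. At the other extreme, fix $\Delta$ and let the data be exact. As soon as $N\ge\log M$, the optimal $\cL_2$ error is of order $\rho(\log M)^{-s}$, however many angles are added. Thus the pixels alone force a logarithmic rate.

\begin{corollary}[Random angles]\label{cor:rand}
In Theorem \ref{thm:plane}, let the angles be independent and uniform on $[0,\pi)$, and let $0<p<1$. For $N\ge N_0(p)$ and any $M$ and $\eta$, \eqref{eq:wedge} holds with $\Delta=N^{-1}\log N$ with probability at least $1-p$, the constants depending also on $p$. The last entry of the minimum in model (G) may be omitted.
\end{corollary}

For exact data and $M=N$, random angles therefore increase the $\cL_2$ error over that of the equiangular grid by a factor of order $(\log N/\log\log N)^s$. If $M\ge N^{1+c}$, they lose only a constant factor under Gaussian noise of any level. Under bounded noise with $\Lambda_\B=N$, the logarithmic loss persists for every $M\ge N$.

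\section{Higher Dimensions}\label{sec:high}

For $n\ge3$, put $\tau=s$ if the kernel is clamped, and $\tau=\min\{1/2,s-n/2\}$ otherwise.

\begin{theorem}\label{thm:high}
Let $n\ge3$ and let the kernel be a Sobolev kernel of order $s$. All conclusions of Theorem \ref{thm:plane} hold in each of the following cases.
\begin{enumerate}
\item[(a)] The orientations are arbitrary, the tolerance is $\delta=0$, and $\eta\ge h^\tau$.
\item[(b)] The level $\eta\ge0$ is arbitrary, the tolerance is $\delta=h^{\gamma_1}$, the resolution satisfies $L_*\le h^{-\gamma_2}$, and $|\vr_i\pm\vr_{i'}|\ge h^{\gamma_3}$ for $i\ne i'$. Here $\gamma_1,\gamma_2,\gamma_3>0$ are fixed with $\gamma_1+(s+n/2)\gamma_2\le\tau$, and the constants depend on them.
\end{enumerate}
\end{theorem}

The condition on $L_*$ in (b) is automatic if $N\le h^{-\gamma_2}$. One would like to drop all side conditions, as in the plane. The next theorem shows that this is impossible for any definition of the resolution in terms of $\mu$, the mesh and $\eta$.

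\begin{theorem}[Rotated detector]\label{thm:counter}
Let $n\ge3$, let the kernel be clamped, and consider model (B) with $\alpha=0$ and $\eta\le1$. Let the mesh be $\hbar\bZ^{n-1}\cap\bB^{n-1}$ with $\hbar$ sufficiently small, so that $h\asymp\hbar$, and let $N\ge1/\hbar$. There are two systems of $N$ orientations with the same axes such that
\[
\inf_{\hat f}\err(\hat f)\lesssim\rho\big(h^s+\eta^{2s/(2s+1)}\big)\ \text{ for the first},\qquad
\inf_{\hat f}\err(\hat f)\gtrsim\rho\,(h^s)^{2s/(2s+1)}\ \text{ for the second}.
\]
\end{theorem}

The ratio of the two errors tends to infinity whenever $h\to0$ and $\eta/h^s\to0$. For clamped kernels and bounded noise, the threshold in Theorem \ref{thm:high}(a) is therefore optimal. When $n=3$, the first system is an ordinary single-axis tilt series. The second is the same series with the detector turned in its own plane by an angle of order $h^{1/(2s+1)}$.

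\section{Concluding Remarks}\label{sec:concl}

For Sobolev kernels and quasi-uniform meshes, the planar problem is now solved up to constants. Three questions are not settled here. We do not determine the sharp order for the Gaussian kernel, whose RKHS contains none of our compactly supported test functions. We do not claim that unweighted KR is optimal under Gaussian noise for every design. Finally, for $n\ge3$ we have no formula outside the cases of Theorem \ref{thm:high}. By Theorem \ref{thm:counter}, a general one must involve the rotation of the detector within its plane.

\appendix

\section{Auxiliary Results}

\subsection{Sobolev Spaces and Sampling}

We use two standard facts \cite{LM}. Zero extension is bounded from $H^\gamma(\bB^n)$ to $H^\gamma(\bR^n)$ for $0\le\gamma<1/2$. Sobolev norms are log-convex in $\gamma$ up to constants, so for $L>0$, $0<\gamma\le s$ and $\vartheta>0$,
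\begin{equation}\label{eq:interp}
L^{-\gamma}\|f\|_\gamma\le\vartheta\|f\|_0+C_\vartheta L^{-s}\|f\|_s,
\end{equation}
and likewise on $\bR^n$. The Fourier slice theorem gives
\begin{equation}\label{eq:slice}
|\sP_{R_i}f|_\gamma^2=C\int_0^\infty\!\!\int|\hat f(t\omega)|^2\,t^{2\gamma+n-2}\rd\mu_i(\omega)\rd t .
\end{equation}
The next lemma is a sampling inequality of a standard kind; compare \cite{NWW}.

\begin{lemma}\label{lem:samp}
Let $\gamma>m/2$, and let $u\in H^\gamma(\bR^m)$ take values in a Hilbert space. For points $x_j\in\bR^m$ at least $h/\beta$ apart, put $[u]^2=h^m\sum_j\|u(x_j)\|^2$. Then $[u]\lesssim\|u\|_{\cL_2}+h^\gamma|u|_\gamma$. If each point of $\operatorname{supp}u$ is within $\beta h$ of some $x_j$, then also $\|u\|_{\cL_2}\lesssim[u]+h^\gamma|u|_\gamma$.
\end{lemma}

\begin{proof}
Scale to $h=1$. The local Sobolev embedding gives
\[
\sum_j\sup_{|x-x_j|\le2\beta}\|v(x)\|^2\lesssim\|v\|_{H^\gamma}^2,
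\]
which proves the first bound. For the second, add points at distance at least $2\beta$ from all others until the set is $2\beta$-dense. The function $u$ vanishes at the new points. Write $u=u_0+u_1$, where $\hat u_0$ is the restriction of $\hat u$ to $|\xi|\le\vartheta\le1$. Then $\|u_1\|_{\cL_2}+[u_1]\le C_\vartheta|u|_\gamma$. The displayed inequality for $v=\nabla u_0$ gives $\|u_0\|_{\cL_2}\lesssim[u_0]+\vartheta\|u_0\|_{\cL_2}$. Take $\vartheta$ small.
\end{proof}

Fix $\gamma>(n-1)/2$. For $y\in\bR^M$, let $Ey$ minimize $M^{-1}\sum_j(u(\vx_j)-y_j)^2+h^{2\gamma}|u|_\gamma^2$ over $u\in H^\gamma(\bR^{n-1})$ supported in $\bB^{n-1}$. The map $E$ is linear. Comparing the minimizer with $0$, or with a given such $u$, and applying Lemma \ref{lem:samp}, we get
\begin{equation}\label{eq:E}
\|Ey\|_{\cL_2}^2\lesssim|y|^2/M,\qquad \|u-E(u(\vx_j))_j\|_{\cL_2}\lesssim h^\gamma|u|_\gamma .
\end{equation}

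We also use the Helgason--Ludwig range theorem \cite[Thm.~II.4.2]{Nat}. It states that a smooth function $g(\omega,x)=g(-\omega,-x)$ that vanishes for $|x|\ge r$, and whose $j$-th moment in $x$ is a homogeneous polynomial of degree $j$ in $\omega$ for each $j$, is the Radon transform of a smooth function supported in $r\bB^n$. Let $q\in\Pi_m$ and $\psi\in C_c^\infty(-1,1)$, both possibly complex, and suppose that the moments of $\psi$ of order less than $m$ vanish. The theorem gives a smooth function $[q,\psi]$ whose integral over $\{\vz^\top\omega=x\}$ is $q(\omega)\psi(x)+q(-\omega)\psi(-x)$. It is supported in $r\bB^n$ if $\psi$ is supported in $[-r,r]$, and
\begin{equation}\label{eq:range}
\widehat{[q,\psi]}(t\omega)=q(\omega)\hat\psi(t)+q(-\omega)\hat\psi(-t).
\end{equation}

\subsection{Polynomials}

The reproducing kernel of $\Pi_L\subset\cL_2(\mathrm d\omega)$ equals $D_L$ on the diagonal. Hence $\|q\|_\infty^2\le D_L\int q^2\rd\omega$ on $\Pi_L$. Dividing the kernel by $D_L$ gives a symmetric function $J_L$ with
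\[
J_L(\omega,\omega)=1,\qquad|J_L|\le1,\qquad\int J_L(\omega,\omega')^2\rd\omega=1/D_L .
\]

Let $(Y_k)$ be a basis of $\Pi_L$ that is orthonormal for $\mathrm d\omega$ and orthogonal for $\mu$, and put $m_k=\int Y_k^2\rd\mu$. Then $\sum_kY_k^2=\sum_km_k=D_L$. For $\delta=0$ we have $\kappa_L=\sum_kY_k^2/m_k$ if all $m_k>0$, and $\kappa_L=\infty$ almost everywhere otherwise. Thus $\int\kappa_L\ge D_L$ and $\sup\kappa_L\le D_L\int\kappa_L$. Since $\kappa_L$ increases with $\delta$,
\begin{equation}\label{eq:Vbasic}
V_\B(L)\gtrsim L\ \text{ and }\ V_\G(L)\gtrsim L^{n+1}\ \text{ for all }\delta,\qquad V_\B(L)\lesssim V_\G(L)\ \text{ for }\delta=0 .
\end{equation}

Cover the sphere by $O(L^{n-1})$ closed caps $\mathcal C_a$ of radius $1/L$ with $1/L$-separated centers $o_a$. Put $w_a(\omega)=(1+Ld(\omega,o_a))^{-n}$, so that
\begin{equation}\label{eq:w}
\sum_aw_a\lesssim1,\qquad\int w_a\rd\omega\lesssim L^{1-n}.
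\end{equation}

\begin{lemma}[Localization]\label{lem:loc}
There are $\omega_a\in\mathcal C_a$ and $p_a\in\Pi_{(n+1)L}$ with $p_a(\omega_a)=1$ and $|p_a|\lesssim w_a$, such that the numbers $\lambda_a=\int(|p_a|-\delta)_+^2\rd\mu$ satisfy
\[
\sup\kappa_L\lesssim\max_a\lambda_a^{-1},\qquad\int\kappa_L\rd\omega\lesssim L^{1-n}\sum_a\lambda_a^{-1}.
\]
\end{lemma}

\begin{proof}
For $\omega^*\in\bS^{n-1}$ and $d=d(\cdot,\omega^*)$, put $F=\big(\sin(Ld/2)/(L\sin(d/2))\big)^{2n}$. Then $F\in\Pi_{nL}$, $F(\omega^*)=1$, and $0\le F\le\min\{1,C_1(1+Ld)^{-2n}\}$. Choose $(\omega_a,p_a)$ to minimize $\lambda_a$ over the non-empty compact set of pairs in $\mathcal C_a\times\Pi_{(n+1)L}$ with $p_a(\omega_a)=1$ and $|p_a|\le C_1(1+Ld(\cdot,\omega_a))^{-n}$.

Given $\omega$, let $q$ attain \eqref{eq:chr}. As in Peetre's maximal function, let $\omega^*$ maximize $|q|(1+Ld(\cdot,\omega))^{-n}$, and put $A=|q(\omega^*)|$. Then
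\[
A\ge(1+Ld(\omega,\omega^*))^n\ge1,\qquad|q|\le A(1+Ld(\cdot,\omega^*))^n .
\]
So $p=qF/q(\omega^*)$ is admissible for any cap $\mathcal C_a$ containing $\omega^*$. Moreover $(|p|-\delta)_+\le(|q|-\delta)_+/A$. Hence $\kappa_L(\omega)\le A^{-2}\lambda_a^{-1}\lesssim w_a(\omega)^2\lambda_a^{-1}$, and \eqref{eq:w} gives both claims.
\end{proof}

Finally, let $B_m(u)=\sum_{j=0}^m\binom{2m}ju^j(1-u)^{2m-j}$. This polynomial is divisible by $(1-u)^m$. It is the probability that a binomial variable with parameters $2m$ and $u$ is at most $m$, so the inequalities of Markov and Hoeffding give
\begin{equation}\label{eq:Bm}
0\le B_m\le1\text{ on }[0,1],\qquad B_m\ge\tfrac12\text{ on }[0,\tfrac14],\qquad B_m\le e^{-m/4}\text{ on }[\tfrac34,1].
\end{equation}
The following lemma moves the moments of a function off the mesh. Its key inequality \eqref{eq:rakh} is in the spirit of Rakhmanov's bounds for equispaced points \cite{Rak}.

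\begin{lemma}[Moment transfer]\label{lem:mom}
Let $n=2$ and let $m\ge M$ be an integer. There is a linear map $T_m:\cL_2(-\frac12,\frac12)\to C_c^\infty(-1,1)$ such that $T_m\psi$ vanishes at all points $\pm\vx_j$, has the same moments as $\psi$ up to order $m$, and satisfies $\|T_m\psi\|_{H^\gamma}\lesssim m^\gamma\|\psi\|_{\cL_2}$ for each fixed $\gamma\ge0$.
\end{lemma}

\begin{proof}
Let $\Lambda=C_0m$, where $C_0$ is a large integer, and split $[-1,1]$ into intervals $Q_l$ of length $1/\Lambda$. Each contains $O(1)$ of the points $\pm\vx_j$. So its interior supports a smooth probability density $\varphi_l$ that vanishes at these points and satisfies $|\varphi_l^{(j)}|\lesssim_j\Lambda^{j+1}$. We claim that every real polynomial $P$ of degree at most $m$ satisfies
\begin{equation}\label{eq:rakh}
\int_{-1/2}^{1/2}P^2\lesssim\frac1\Lambda\sum_l\Big(\int P\varphi_l\Big)^2 .
\end{equation}

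We have $\int P\varphi_l=P(y_l)$ for some $y_l\in Q_l$. Assume $\sum_lP(y_l)^2\le\Lambda$. Taking every $C_0$-th point $y_l$ gives nodes $z_0,\dots,z_m$ with $|z_j-z_{j'}|\ge|j-j'|/(2m)$. By Lagrange interpolation, on $[-1,1]$,
\[
|P|\le\sqrt\Lambda\sum_{j=0}^m\frac{(4m)^m}{j!\,(m-j)!}\le\sqrt\Lambda\,(8e)^m .
\]
The polynomial $U(x)=P(x)B_{16m}(x^2)$ has degree at most $65m$. By \eqref{eq:Bm}, $|U|\le\sqrt{C_0m}\,(8e^{-3})^m\le\sqrt{C_0}$ for $3/4\le x^2\le1$. On each $Q_l$ that meets $\{x^2\le3/4\}$ we have $1-x^2\ge1/8$, and we use
\[
\int_{Q_l}U^2\le2\Lambda^{-1}U(y_l)^2+2\Lambda^{-2}\int_{Q_l}U'^2 .
\]
Expansion in Legendre polynomials gives $\int_{-1}^1(1-x^2)U'^2\le(66m)^2\int_{-1}^1U^2$. Altogether,
\[
\int_{-1}^1U^2\le C_0+2+16\,(66/C_0)^2\int_{-1}^1U^2 .
\]
Fix $C_0$ large enough to absorb the last term. Since $|P|\le2|U|$ on $[-\frac12,\frac12]$, \eqref{eq:rakh} follows.

By \eqref{eq:rakh}, the map $(\int P\varphi_l)_l\mapsto\int P\psi$ is a well-defined functional of norm $\lesssim\Lambda^{-1/2}\|\psi\|_{\cL_2}$ on a subspace of $\bR^{2\Lambda}$. Let $(v_l)$ represent it in that subspace, and put $T_m\psi=\sum_lv_l\varphi_l$. The norm bound holds for integer $\gamma$ because the supports are disjoint, and for other $\gamma$ by interpolation. We extend $T_m$ to complex $\psi$ by linearity.
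\end{proof}

\section{Proofs of Theorems}

\subsection{Upper Bounds in Theorems \ref{thm:plane} and \ref{thm:high}}

We first construct an approximate inverse for complete projection images. For $g=(g_i)\in\cL_2(\bB^{n-1})^N$, write $\|g\|^2=\sum_i\|g_i\|^2$.

\begin{proposition}\label{prop:S}
Let $L\ge1$ satisfy $\int\kappa_L<\infty$, and put $J=J_{\lfloor L/2\rfloor}$. There is a linear map $S$ from $\cL_2(\bB^{n-1})^N$ to a Hilbert space $\cX$ such that
\begin{gather}
\|f\|_0\lesssim\|S(\sP_{R_i}f)_i\|+L^{-s}\|f\|_s,\qquad f\in H^s(\bB^n),\label{eq:S1}\\
\|S\|_{\mathrm{op}}^2\lesssim V_\B(L)/N,\qquad\|S\|_{\mathrm{HS}}^2\lesssim V_\G(L)/N.\label{eq:S2}
\end{gather}
If $\delta>0$, then $\|Sg\|\lesssim\delta^{-1}L^{n/2}\max_i\|g_i\|$. If also $n=2$, then
\begin{equation}\label{eq:S3}
\|Sg\|^2\lesssim\delta^{-2}L\int\max_{i,\pm}J(\omega,\pm\theta_i)^2\|g_i\|^2\rd\omega .
\end{equation}
\end{proposition}

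\begin{proof}
\textit{Quadrature.} For $\omega$ with $\kappa_L(\omega)<\infty$, let $q$ be the minimizer in \eqref{eq:chr} of least $\cL_2(\mathrm d\omega)$ norm; it is measurable in $\omega$. Put $v=\operatorname{sgn}(q)(|q|-\delta)_+$. Minimality gives $\int vp\rd\mu=0$ for all $p\in\Pi_L$ with $p(\omega)=0$. Also $\int vq\rd\mu=\int v^2\rd\mu+\delta\int|v|\rd\mu$. Thus $c_\omega=v/\int vq\rd\mu$ satisfies
\begin{equation}\label{eq:quad}
\int c_\omega p\rd\mu=p(\omega)\quad(p\in\Pi_L),\qquad\int c_\omega^2\rd\mu\le\kappa_L(\omega),\qquad\delta\int|c_\omega|\rd\mu\le1 .
\end{equation}

\textit{Definition of $S$.} Let $T=\vartheta L$ with $0<\vartheta\le1/(4e)$, and let $\mathsf e(u)$ be the Taylor polynomial of $e^{-\imath u}$ of degree $\lfloor L/2\rfloor$. Then
\begin{equation}\label{eq:taylor}
|\mathsf e(u)-e^{-\imath u}|\le2^{-L/2},\qquad|u|\le T .
\end{equation}
For $0<t\le T$ and $\omega'\in\bS^{n-1}\cap\vr_i^\perp$, put
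\[
Q_ig(t,\omega')=\int g_i(\vx)\,\mathsf e\big(t\,[\vx:0]^\top R_i\omega'\big)\rd\vx,\qquad I_i(t)=t^{n-2}\int|Q_ig(t,\cdot)|^2\rd\mu_i .
\]
We have
\begin{equation}\label{eq:Q}
\sup|Q_ig|^2+\int_0^TI_i(t)\rd t+\sup_{t\le T}I_i(t)\lesssim\|g_i\|^2 .
\end{equation}
Indeed, by \eqref{eq:taylor} it suffices to check this with $\hat g_i$ in place of $Q_ig$. The first term is then bounded by Cauchy--Schwarz, and the second by Plancherel. The third is bounded by the first for $t\le1$. For $t\ge1$, the Sobolev embedding in the radial variable bounds it by $C\int(|\hat g_i|^2+|\nabla\hat g_i|^2)\lesssim\|g_i\|^2$.

Let $\cX=\cL_2((0,T)\times\bS^{n-1},t^{n-1}\mathrm dt\,\mathrm d\omega)$, with complex values but regarded as a real Hilbert space, and define
\[
Sg(t,\omega)=\frac1N\sum_i\int c_\omega(\omega')J(\omega,\omega')\,Q_ig(t,\omega')\rd\mu_i(\omega').
\]

\textit{Proof of \eqref{eq:S1}.} If $g_i=\sP_{R_i}f$, then $Q_ig(t,\omega')=\Phi(t,\omega')$, where $\Phi(t,\omega')=\int_{\bB^n}f(\vz)\,\mathsf e(t\vz^\top\omega')\rd\vz$. The product $J(\omega,\cdot)\Phi(t,\cdot)$ has degree at most $L$, so \eqref{eq:quad} gives $Sg=\Phi$ exactly. By Plancherel, \eqref{eq:taylor} and zero extension in $H^{1/4}$,
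\[
\|f\|_0\lesssim\|\Phi\|_\cX+T^{n/2}2^{-L/2}\|f\|_0+T^{-1/4}\|f\|_{1/4}.
\]
Since $T^{n/2}2^{-L/2}\lesssim\vartheta^{n/2}$, a small fixed $\vartheta$ absorbs the middle term. The last term is handled by \eqref{eq:interp}.

\textit{Norm bounds.} By Cauchy--Schwarz and \eqref{eq:quad},
\[
|Sg(t,\omega)|^2\le\frac{\kappa_L(\omega)}N\sum_i\int J(\omega,\cdot)^2|Q_ig(t,\cdot)|^2\rd\mu_i .
\]
Integrating, with $\int J^2\rd\omega\lesssim L^{1-n}$ and \eqref{eq:Q}, gives the operator bound. The same inequality shows that the functional $g\mapsto Sg(t,\omega)$ has squared norm $\lesssim\kappa_L(\omega)t^{2-n}/N$. Integrating this gives the Hilbert--Schmidt bound. The last two assertions follow from $\int|c_\omega|\rd\mu\le1/\delta$ and \eqref{eq:Q}. For \eqref{eq:S3}, use Minkowski's inequality in $\cL_2((0,T),t\,\mathrm dt)$.
\end{proof}

If $L_*=1$, the required bound is $O(\rho)$. It holds in model (G) with $\Omega=0$, and in model (B) by \eqref{eq:miller} below. Otherwise put $L=L_*-1$, so that
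\begin{equation}\label{eq:below}
V(L)<\infty,\qquad\eta^2V(L)<L^{-2s}.
\end{equation}
For $y\in\bR^{NM}$ with rows $y_i$, put $\mS y=S(Ey_i)_i$, with $E$ chosen below. We claim that
\begin{equation}\label{eq:key}
\|f\|_0\lesssim\|\mS\cA f\|+L^{-s}\|f\|_\bH,\qquad\|\mS\|_{\mathrm{op}}^2\lesssim\frac{V_\B(L)}{NM},\qquad\|\mS\|_{\mathrm{HS}}^2\lesssim\frac{V_\G(L)}{NM}.
\end{equation}
The norm bounds follow from \eqref{eq:S2} and \eqref{eq:E}. By \eqref{eq:S1}, it remains to control $Sg$ for the aliasing errors $g_i=\sP_{R_i}f-E(\cA f)_i$.

\medskip\noindent\textit{The plane.} Put $\gamma=\min\{1/4,s-1\}$, and take $E$ from \eqref{eq:E} with order $\gamma+1/2$. Let $G(\phi)$ be the projection image of $f$ with normal $\theta(\phi)=(\cos\phi,\sin\phi)$. Rotations preserve the disc, so $G'(\phi)$ is the projection image of $(z_1\partial_2-z_2\partial_1)f$, with no boundary term. Integrating \eqref{eq:slice} over the angle and using zero extension in $H^\gamma$, we get
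\[
\int|G|_{\gamma+1/2}^2\rd\phi\lesssim\|f\|_\gamma^2,\qquad\int|G'|_{\gamma+1/2}^2\rd\phi\lesssim\|f\|_{1+\gamma}^2 .
\]
In particular $G(\phi)\in H^{\gamma+1/2}(\bR)$ for every $\phi$. By \eqref{eq:E}, $\|g_i\|\lesssim h^{\gamma+1/2}|G(\phi)|_{\gamma+1/2}$ when $\theta(\phi)=\pm\theta_i$.

Apply the inequality $\sup\|U\|^2\lesssim\int(L\|U\|^2+L^{-1}\|U'\|^2)\rd\phi$ to $U(\phi)=J(\omega,\theta(\phi))G(\phi)$. Then integrate in $\omega$, using $\int J^2\rd\omega\lesssim1/L$ and $\int(\partial_\phi J)^2\rd\omega\lesssim L$. As $\delta^2=hL\le1$, \eqref{eq:S3} yields
\[
\|Sg\|^2\lesssim\delta^{-2}Lh^{1+2\gamma}\big(\|f\|_\gamma^2+L^{-2}\|f\|_{1+\gamma}^2\big)\le L^{-2\gamma}\|f\|_\gamma^2+L^{-2-2\gamma}\|f\|_{1+\gamma}^2 .
\]
Now \eqref{eq:interp} proves \eqref{eq:key}. This argument works for any $L\le M$ with $\int\kappa_L<\infty$, and with $\|f\|_s$ in place of $\|f\|_\bH$.

\medskip\noindent\textit{Dimension $n\ge3$.} For a clamped kernel, take $E$ of order $s$. Cauchy--Schwarz along the axis gives $|\sP_Rf|_s\lesssim\|f\|_{H^s(\bR^n)}$. For any other kernel, $f$ is $\tau$-H\"older on the ball and the chord length is $\frac12$-H\"older in $\vx$, so $\sP_Rf$ is $\tau$-H\"older. We then let $E$ be nearest-neighbor interpolation, which also satisfies the first bound in \eqref{eq:E}. In both cases $\|g_i\|\lesssim h^\tau\|f\|_\bH$.

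In case (a), \eqref{eq:S2}, \eqref{eq:Vbasic} and \eqref{eq:below} give
\[
\|Sg\|^2\lesssim h^{2\tau}V_\B(L)\|f\|_\bH^2\lesssim\eta^2V(L)\|f\|_\bH^2\le L^{-2s}\|f\|_\bH^2 .
\]
In case (b), $\|Sg\|\lesssim h^{\tau-\gamma_1}L^{n/2}\|f\|_\bH\le L^{-s}\|f\|_\bH$. This proves \eqref{eq:key}.

\medskip\noindent\textit{The estimators.} We conclude by the usual comparison argument \cite{Mil}. In model (B), the objective \eqref{eq:KR} is at most $2\varepsilon^2$ at $f^0$. Hence $u=\hat f^\nu-f^0$ satisfies
\begin{equation}\label{eq:miller}
|\cA u|\le3\varepsilon,\qquad\|u\|_\bH\le3\rho,
\end{equation}
and this also holds for $\varepsilon=0$. By \eqref{eq:key} and \eqref{eq:below}, $\|u\|_0\lesssim\rho L^{-s}$. The result follows from $\|u\|_\alpha\lesssim L^\alpha(\|u\|_0+L^{-s}\|u\|_\bH)$.

In model (G), take $\Omega=\mS^*\mS$ and $\nu=L^{-2s}$. With $\boldsymbol\varepsilon=(\varepsilon_{ij})$, comparison with $f^0$ gives
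\[
\|\mS\cA u\|+L^{-s}\|u\|_\bH\lesssim\|\mS\boldsymbol\varepsilon\|+\rho L^{-s}.
\]
So $\|u\|_\alpha\lesssim L^\alpha(\|\mS\boldsymbol\varepsilon\|+\rho L^{-s})$. Finally, $\bE\|\mS\boldsymbol\varepsilon\|^2=\sigma^2\|\mS\|_{\mathrm{HS}}^2\lesssim\rho^2\eta^2V_\G(L)\le\rho^2L^{-2s}$.\qed

\subsection{Lower Bounds in Theorems \ref{thm:plane} and \ref{thm:high}}

Now put $L=L_*$. In all cases $hL\lesssim1$; in case (a) this follows from \eqref{eq:Vbasic}. A real $f\ne0$ with $\cA f=0$ gives the lower bound $\rho\|f\|_\alpha/\|f\|_\bH$ in both models, because the objects $\pm\rho f/\|f\|_\bH$ produce the same data.

\medskip\noindent\textit{Step 1: coarse meshes.} Let $\delta_0,h_0$ be small constants, fixed in Step 3.

Suppose $n=2$ and $\delta>\delta_0$, so that $L\asymp M$. Take $M+1$ radial bumps with the same profile, on disjoint annuli of width $\asymp1/M$ inside $\{1/4\le|\vz|\le1/2\}$. The projection images of a radial function do not depend on the orientation, so some non-zero combination $f$ has $\cA f=0$. We have $\|f\|_{H^j(\bR^2)}\asymp\|f\|_j\asymp M^j\|f\|_0$ for integers $j\ge0$, hence for all real orders by log-convexity. This gives the bound $\rho M^{\alpha-s}$.

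In case (b), separation gives $N\lesssim h^{-(n-1)\gamma_3}$. If $h>h_0$, then $NM$ is bounded. A fixed finite-dimensional space of test functions then contains some $f\ne0$ with $\cA f=0$, and the error is $\gtrsim\rho$.

We may therefore assume $\delta\le\delta_0$ in the plane, and $h\le h_0$ in case (b).

\medskip\noindent\textit{Step 2: test functions.} Take $p_a,\lambda_a$ from Lemma \ref{lem:loc}. Let $k\ge1$ be an integer constant, fixed in Step 3, and put $m=k(n+1)L$. Fix a probability density $\chi\in C_c^\infty(-\frac14,\frac14)$ and a large constant $C_2$. For $b=1,\dots,L$, put $t_b=C_2L+b$ and define $\psi_b$ by
\[
\hat\psi_b(t)=B_m\Big(\Big(\frac{\sin(t/16m)}{t/16m}\Big)^2\Big)\,\hat\chi(t-t_b).
\]
The first factor has exponential type at most $1/4$ and a zero of order $2m$ at the origin. On $\bR$ it lies in $[0,1]$, and it is at least $1/2$ for $|t|\ge32m$. So $\psi_b\in C_c^\infty(-\frac12,\frac12)$, its moments of order less than $m$ vanish, and
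\[
|\hat\psi_b(t)|\lesssim_j(1+|t-t_b|)^{-j}\quad\text{for every }j .
\]
In particular $\|\psi_b\|_\infty\lesssim1$. For $t\in[t_b,t_b+1]$ we have $|\hat\psi_b(t)|\ge1/4$ and $|\hat\psi_b(-t)|\le1/8$, if $C_2$ is large.

Put $F_{ab}=[p_a^k,\psi_b]$. We use \eqref{eq:range}, \eqref{eq:w}, the decay of $\hat\psi_b$, and the pointwise inequality $|\sum u_jv_j|^2\le(\sum|v_j|)(\sum|u_j|^2|v_j|)$. For each fixed real $\gamma$ and all complex coefficients $u$, they give
\begin{equation}\label{eq:bessel}
\Big\|\sum_bu_b\psi_b\Big\|_{H^\gamma(\bR)}\lesssim L^\gamma|u|,\qquad\Big\|\sum_{a,b}u_{ab}F_{ab}\Big\|_{H^\gamma(\bR^n)}\lesssim L^\gamma|u| .
\end{equation}
Since $p_a(\omega_a)=1$, we have $\int p_a^{2k}\rd\omega\ge1/D_m\gtrsim L^{1-n}$. Integrating $|\hat F_{ab}|^2$ over the shell $t_b\le|\xi|\le t_b+1$ then shows that $\|F_{ab}\|_0\ge c_0$ for a constant $c_0>0$.

\medskip\noindent\textit{Step 3: erasing the values below the tolerance.} We construct corrections $Z_{ab}$, in the $H^s(\bR^n)$ closure of the test functions on the open ball, such that
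\begin{gather}
\Big\|\sum u_{ab}Z_{ab}\Big\|_{H^s(\bR^n)}\lesssim L^s|u|,\qquad\Big\|\sum u_{ab}Z_{ab}\Big\|_0\le\frac{c_0}2|u|,\label{eq:Z1}\\
|\cA(F_{ab}-Z_{ab})|^2\lesssim NML^{n-2}\lambda_a .\label{eq:Z2}
\end{gather}

\textit{The plane.} Fix $k\ge2s+3$. Let $\chi_0\in C_c^\infty(-3,3)$ take values in $[0,1]$ and equal $1$ on $[-2,2]$. Put $\Psi(v)=v^k\chi_0(v/\delta)$ and $r_a=\Psi(p_a)$, a function of the angle $\phi$. Then
\begin{equation}\label{eq:rest}
|p_a^k-r_a|\lesssim(|p_a|-\delta)_+ .
\end{equation}
For $j<k$ we have $|\Psi^{(j)}(v)|\lesssim\delta^{k-1-j}|v|$, and Bernstein's inequality gives $\|p_a^{(j)}\|_\infty\lesssim L^j$. By the chain rule, $|r_a^{(j)}|\lesssim\delta^{k-1-j}L^jw_a$. Since $hL=\delta^2\le\delta$, this implies $h^j|r_a^{(j)}|\lesssim\delta^{k-1}w_a$. Writing $r_a=\sum_lr_{al}e^{\imath l\phi}$, we obtain from \eqref{eq:w} and Parseval's identity
\begin{equation}\label{eq:ral}
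\sum_{l\in\bZ}(1+h|l|)^{2k-2}\Big|\sum_au_ar_{al}\Big|^2\lesssim\delta^{2k-2}L^{-1}\sum_a|u_a|^2 .
\end{equation}
Using Lemma \ref{lem:mom}, define
\[
Z_{ab}=\sum_{l\in\bZ}r_{al}\,\big[e^{\imath l\phi},\ \psi_b-T_{M+|l|}\psi_b\big].
\]
Each bracket is defined because the required moments vanish. By \eqref{eq:range}, terms with different $l$ are orthogonal in $H^\gamma(\bR^2)$, and $\|[e^{\imath l\phi},v]\|_{H^\gamma(\bR^2)}\lesssim\|v\|_{H^{\gamma+1/2}(\bR)}$. For $\gamma\in\{0,s\}$, Lemma \ref{lem:mom}, \eqref{eq:bessel} and \eqref{eq:ral} therefore give
\begin{align*}
\Big\|\sum u_{ab}Z_{ab}\Big\|_{H^\gamma(\bR^2)}^2
&\lesssim\sum_l(M+|l|)^{2\gamma+1}\sum_b\Big|\sum_au_{ab}r_{al}\Big|^2\\
&\lesssim M^{2\gamma+1}\delta^{2k-2}L^{-1}|u|^2=\delta^{2k-4-4\gamma}L^{2\gamma}|u|^2\le\delta^2L^{2\gamma}|u|^2 .
\end{align*}
So the series converges in $H^s$, hence uniformly, and \eqref{eq:Z1} holds if $\delta_0$ is small. The functions $T_{M+|l|}\psi_b$ vanish at $\pm\vx_j$, so
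\[
\sP_{R_i}(F_{ab}-Z_{ab})(\vx_j)=\sum_\pm(p_a^k-r_a)(\pm\theta_i)\,\psi_b(\pm\vx_j).
\]
Together with \eqref{eq:rest}, this proves \eqref{eq:Z2}.

\textit{Case (a).} For a bounded function $v$ on the sphere, let $G_{ib}[v]$ be the function on $\bR^{n-1}\cong\vr_i^\perp$ whose Fourier transform at $t\omega$ is $\sum_\pm v(\pm\omega)\hat\psi_b(\pm t)$. Thus $\sP_{R_i}F_{ab}=G_{ib}[p_a^k]$. Since $hL\lesssim1$, Lemma \ref{lem:samp} and Fourier inversion give
\begin{equation}\label{eq:Gi}
\frac1M\sum_j|G_{ib}[v](\vx_j)|^2\lesssim L^{n-2}\int v^2\rd\mu_i,\qquad\|G_{ib}[v]\|_\infty\lesssim L^{n-2}\|v\|_\infty .
\end{equation}
As $\delta=0$, we can take $k=1$ and $Z_{ab}=0$.

\textit{Case (b).} Consider a measured line $(i,j)$ with $|\vx_j|\le1/2$. Its intersection with $\frac34\bB^n$ has length at least $1$. Parallel measured lines are at distance at least $h/\beta$ from it. The points of the line within distance $r$ of a given non-parallel measured line form a set of length $\lesssim rh^{-\gamma_3}$. Since $NM\le h^{-C}$, we can choose $r=h^{C'}$ and a point of the line in $\frac34\bB^n$ at distance more than $r$ from all other measured lines. A bump $\zeta_{ij}$ of radius $r$ at this point can be normalized to have integral $1$ on the line $(i,j)$. It has integral $0$ on all the others, and $\|\zeta_{ij}\|_{H^s}\lesssim h^{-C''}$. These exponents do not depend on $k$.

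Put $v_a=p_a^k1_{\{|p_a|\le2\delta\}}$ and
\[
Z_{ab}=\sum_i\sum_{|\vx_j|\le1/2}G_{ib}[v_a](\vx_j)\,\zeta_{ij}.
\]
By \eqref{eq:Gi}, which also holds in this case, $\|\sum u_{ab}Z_{ab}\|_{H^s}\le C_kh^{k\gamma_1-C}|u|$ with $C$ independent of $k$. Choosing $k$ large and then $h_0$ small gives \eqref{eq:Z1}. The data of $F_{ab}-Z_{ab}$ equal $G_{ib}[p_a^k-v_a](\vx_j)$ for $|\vx_j|\le1/2$, and vanish otherwise. Since $|p_a^k-v_a|\lesssim(|p_a|-\delta)_+$, \eqref{eq:Gi} gives \eqref{eq:Z2}.

\medskip\noindent\textit{Step 4: testing.} The $\cL_2$ inner product of $F_{ab}-Z_{ab}$ with $F_{ab}$ has modulus at least $c_0^2/2$. The function $F_{ab}$ is supported inside the ball, and its $H^{-\alpha}(\bR^n)$ norm is $\lesssim L^{-\alpha}$. Hence $\|F_{ab}-Z_{ab}\|_\alpha\gtrsim L^\alpha$. Let $f_{ab}$ be the real or the imaginary part of $F_{ab}-Z_{ab}$, whichever has the larger $H^\alpha$ norm. Then $|\cA f_{ab}|^2\lesssim NML^{n-2}\lambda_a$, and for real $u$,
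\begin{equation}\label{eq:frame}
\|f_{ab}\|_\alpha\gtrsim L^\alpha,\qquad\Big\|\sum u_{ab}f_{ab}\Big\|_\alpha\lesssim L^\alpha|u|,\qquad\Big\|\sum u_{ab}f_{ab}\Big\|_\bH\lesssim L^s|u| .
\end{equation}
If some $\lambda_a=0$, then $\cA f_{a1}=0$ and we are done. Otherwise $V(L)<\infty$ by Lemma \ref{lem:loc}, so $\eta>0$ and $\eta^2V(L)\ge L^{-2s}$.

In model (B), let $a$ minimize $\lambda_a$ and put $f=c\rho L^{-s}f_{a1}$. By Lemma \ref{lem:loc},
\[
|\cA f|^2\lesssim c^2\rho^2NML^{-2s}/V_\B(L)\le c^2\varepsilon^2 .
\]
For small $c$, both $f$ and $-f$ have norm at most $\rho$ and are compatible with the data $\mY=0$. Every estimator thus has error at least $\|f\|_\alpha\gtrsim\rho L^{\alpha-s}$.

In model (G), Lemma \ref{lem:loc} gives
\[
\sum_{a,b}\frac{\sigma^2}{NML^{n-2}\lambda_a}\gtrsim\rho^2\eta^2V_\G(L)\ge\rho^2L^{-2s}.
\]
So, for small $c$, there are $u_{ab}\ge0$ with $u_{ab}|\cA f_{ab}|\le\sigma$ and $|u|=c\rho L^{-s}$. We follow Assouad's method \cite{Tsy}. Let $f^0=\sum\pm u_{ab}f_{ab}$ with independent uniform signs, so that $\|f^0\|_\bH\le\rho$. Changing the sign with index $(a,b)$ moves the mean of $\mY$ by at most $2\sigma$. The two laws of $\mY$ therefore have total variation distance bounded away from $1$. The same change moves $\langle f^0,f_{ab}\rangle_\alpha$ by $2u_{ab}\|f_{ab}\|_\alpha^2$. Conditioning on the other signs, we get $\bE\langle\hat f-f^0,f_{ab}\rangle_\alpha^2\gtrsim u_{ab}^2L^{4\alpha}$ for every estimator. By the dual of the middle inequality in \eqref{eq:frame},
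\[
\bE\|\hat f-f^0\|_\alpha^2\gtrsim L^{-2\alpha}\sum_{a,b}\bE\langle\hat f-f^0,f_{ab}\rangle_\alpha^2\gtrsim L^{2\alpha}|u|^2\gtrsim\rho^2L^{2\alpha-2s}.
\]
This completes the proof of both theorems.\qed

\subsection{Proofs in Section \ref{sec:ex}}

Here $n=2$ and $\delta=\sqrt{L/M}$, so $\kappa_L$ and $V(L)$ are non-decreasing in $L$. For both designs we prove two statements.
\begin{itemize}
\item[(I)] If $L\le cN$ and $\delta\le ce^{-C\Delta L}$, then $\sup\kappa_L\lesssim Le^{C\Delta L}$ and $\int\kappa_L\lesssim L+e^{C\Delta L}$.
\item[(II)] If $\Delta L\ge1$, then $\kappa_L\gtrsim Le^{c\Delta L}$ on an arc of length $\Delta/2$. If also $\delta\ge2e^{-c\Delta L}$, then $\kappa_L=\infty$ on that arc.
\end{itemize}
For random angles, they will hold with probability at least $1-p$, with (I) required only for one prescribed $L$.

\begin{proof}[Proof of (I)]
We use local interpolation, as in Kovrijkine's proof of the Logvinenko--Sereda theorem \cite{Kov}. Call an arc $I$ \emph{rich} if it contains at least $N|I|/1000$ atoms of $\mu$ that are pairwise at least $1/N$ apart. Suppose that the point $\omega_a$ of Lemma \ref{lem:loc} lies in a rich arc with $|I|\ge1/L$. We claim that
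\begin{equation}\label{eq:rich}
\lambda_a^{-1}\lesssim Le^{2CL|I|}\qquad\text{if }L\le cN\text{ and }\delta\le e^{-CL|I|}.
\end{equation}

Bernstein's inequality gives $\|p_a^{(j)}\|_\infty\le C_1(3L)^j$. Put $j=\lceil C_3L|I|\rceil$ with $C_3$ large. Interpolating $p_a$ at any $j$ points of $I$ by an algebraic polynomial in the angle then has error at most $C_1(3L|I|)^j/j!\le1/2$ on $I$.

Order the separated atoms and let $v$ be the integer part of their number divided by $j$. If $L\le cN$, then $v\ge1$ and $v\gtrsim N/L$. Taking every $v$-th atom gives $v$ disjoint systems of $j$ nodes, each with spacing at least $v/N\gtrsim|I|/j$. For each system, the absolute values of the Lagrange basis polynomials on $I$ sum to at most $(Cj)^{j-1}/(j-1)!\le e^{C'j}$. Since $p_a(\omega_a)=1$, each system contains a node with $|p_a|\ge2e^{-CL|I|}$, for a suitable $C$. Every atom has mass at least $1/(2N)$, and \eqref{eq:rich} follows.

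For the wedge, a point $\omega_a$ outside the two gaps lies in a rich arc of length $1/L$. Each of the remaining $O(1+\Delta L)$ points lies in a rich arc of length $\Delta+\max\{\Delta,1/L\}$. Now (I) follows from \eqref{eq:rich} and Lemma \ref{lem:loc}.

For random angles, split $\bR/\pi\bZ$ into $N$ equal cells. Call a block of $v\le N$ consecutive cells \emph{poor} if fewer than $v/100$ of them contain an angle. This has probability at most $\binom v{\lfloor v/100\rfloor}e^{-0.99v}\le e^{-v/2}$. A block that is not poor lifts to a rich arc, as we see by keeping every other occupied cell. With probability tending to one, no block of at least $6\log N$ cells is poor. Call this event $\mathcal G$.

On $\mathcal G$, let $I_a$ be the shortest block that begins at the first cell meeting $\mathcal C_a$, covers $\mathcal C_a$, and is not poor. Then $1/L\le|I_a|\lesssim\Delta+1/L$, which gives the bound on $\sup\kappa_L$. For $L\le cN$,
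\[
\bE\big[e^{2CL|I_a|}1_{\mathcal G}\big]\lesssim1+\sum_{v\ge1}e^{2\pi CL(v+1)/N-v/2}\lesssim1 .
\]
By Markov's inequality, $\sum_ae^{2CL|I_a|}\lesssim L/p$ on $\mathcal G$, outside an event of probability $p/2$. Then \eqref{eq:rich} and Lemma \ref{lem:loc} give $\int\kappa_L\lesssim L/p$.
\end{proof}

\begin{proof}[Proof of (II)]
For the wedge, some open arc of length $\Delta$ contains no atom of $\mu$, and every arc of length $\Delta$ has mass $O(\Delta)$. For random angles, both facts hold with probability tending to one. This follows from the classical asymptotics $\pi N^{-1}\log N$ for the largest spacing, and from Chernoff's bound.

Let $\omega$ lie in the middle half of the empty arc. Let $\mathsf T$ be the Chebyshev polynomial of degree $\lceil L/2\rceil$, and put
\[
q(\omega')=\frac{\mathsf T\big(\omega^\top\omega'/\cos(\Delta/4)\big)}{\mathsf T\big(1/\cos(\Delta/4)\big)}\,J_{\lfloor L/2\rfloor}(\omega,\omega').
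\]
Then $q\in\Pi_L$ and $q(\omega)=1$. Since $\mu$ is symmetric, $|q|\le2e^{-\Delta L/8}|J_{\lfloor L/2\rfloor}(\omega,\cdot)|$ on its support. This proves the second assertion. The Dirichlet kernel satisfies $|J_{\lfloor L/2\rfloor}|\lesssim(1+Ld)^{-1}$, so its square has $\mu$-integral $O(\Delta)$ when $\Delta L\ge1$. Hence $1/\kappa_L(\omega)\lesssim\Delta e^{-\Delta L/4}\lesssim L^{-1}e^{-\Delta L/8}$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:wedge} and \ref{cor:rand}]
Let $X$ be the minimum in \eqref{eq:wedge}, and let $L=\lfloor c'X\rfloor$ with $c'$ small. To show $L_*>L$, we may assume $L\ge1$. If $L\le c'\ell_\Delta(x)$, then
\[
\frac Lx\,e^{2C\Delta L}\le c'\,\frac{\log(1+\Delta x)}{\Delta x}\,(1+\Delta x)^{2Cc'}\lesssim c' .
\]
With $x=M$, this verifies the hypothesis of (I). Therefore
\begin{align*}
\eta^2L^{2s}V_\B(L)&\lesssim(L/\Lambda_\B)^{2s+1}e^{C\Delta L},\\
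\eta^2L^{2s}V_\G(L)&\lesssim(L/\Lambda_\G)^{2s+2}\,(L+e^{C\Delta L})/\Lambda_\G .
\end{align*}
In model (B), the first bound is $O(c')$, by the inequality above with $x=\Lambda_\B$. In model (G), the second is $O(c')$, because $1\le L\le c'\Lambda_\G$ and $e^{C\Delta L}\le1+\Lambda_\G$. By monotonicity, $L_*>L$.

Conversely, $L_*\le\min\{N,M\}$, and \eqref{eq:Vbasic} gives $L_*\lesssim1+\Lambda_\B$ in model (B) and $L_*\lesssim1+\Lambda_\G$ in model (G). This handles the entries $N$ and $\Lambda_\G$, and the entries $\ell_\Delta(x)$ with $\Delta x\le1$. It also handles model (G) when $\Lambda_\G\le1$. For the remaining entries, take $C'$ large and use (II).
\begin{itemize}
\item If $\Delta M>1$ and $L=\lceil C'\ell_\Delta(M)\rceil$, then $\delta\ge(\Delta M)^{-1/2}\ge2e^{-c\Delta L}$, so $V(L)=\infty$.
\item If $\Delta\Lambda_\B>1$ and $L=\lceil C'\ell_\Delta(\Lambda_\B)\rceil$, then $\eta^2L^{2s}V_\B(L)\ge c(\Delta\Lambda_\B)^{-2s-1}e^{c\Delta L}\ge1$.
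\item If $\Lambda_\G>1$ and $L=\lceil C'\Delta^{-1}\log(1+\Lambda_\G)\rceil$, then $\eta^2L^{2s}V_\G(L)\ge c\Lambda_\G^{-2s-3}e^{c\Delta L}\ge1$.
\end{itemize}
This proves \eqref{eq:wedge}. For $\Delta=N^{-1}\log N$, concavity of the logarithm gives $\Delta^{-1}\log(1+\Lambda_\G)\ge\min\{N,\Lambda_\G\}$, so the last entry is redundant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

Write $\vz=(z_1,z_2,\vz'')$ with $\vz''\in\bR^{n-2}$, and let $\phi_i=\pi(i-1)/N$. In the first system, $R_i$ is the rotation for which the first $n-1$ coordinates of $R_i\vz$ are $(z_1\cos\phi_i+z_2\sin\phi_i,\vz'')$. The second system is $R_i'=\operatorname{diag}(Q,1)R_i$, with $Q\in SO(n-1)$ chosen below. The two systems have the same axes.

\medskip\noindent\textit{The first system.} Extend $f\in\bH$ by zero. The data $\cA f$ are the planar equiangular data of the slices $f_l=f(\cdot,\cdot,\hbar l)$, $l\in\bZ^{n-2}$, on the mesh $\hbar\bZ\cap[-1,1]$. Lines that miss the ball contribute zeros. Fix $s'$ with $1<s'<s-(n-2)/2$, and let $1\le L\le c/h$. Statement (I) with $\Delta=\pi/N$ shows that the planar design has $V_\B(L)\lesssim L$. Apply the planar form of \eqref{eq:key}, with order $s'$, to each slice and sum:
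\[
h^{n-2}\sum_l\|f_l\|_{\cL_2}^2\lesssim\frac L{NM}|\cA f|^2+L^{-2s'}h^{n-2}\sum_l\|f_l\|_{H^{s'}(\bR^2)}^2 .
\]
Now apply Lemma \ref{lem:samp} in the variable $\vz''$. On the left, use values in $\cL_2(\bR^2)$ and $\gamma=s$. On the right, use values in $H^{s'}(\bR^2)$ and $\gamma=s-s'$. Since $hL\lesssim1$, we get
\[
\|f\|_0^2\lesssim\frac L{NM}|\cA f|^2+L^{-2s'}\|f\|_{H^{s'}(\bR^n)}^2+L^{-2s}\|f\|_{H^s(\bR^n)}^2 .
\]
The middle term is removed by \eqref{eq:interp}. By \eqref{eq:miller}, the error of KR is therefore $\lesssim\rho(\eta L^{1/2}+L^{-s})$. Take $L\asymp\min\{1/h,\eta^{-2/(2s+1)}\}$.

\medskip\noindent\textit{The second system.} Let $T=h^{-2s/(2s+1)}$, and define $\Lambda>0$ by $\Lambda^2+T^2=(2\pi/\hbar)^2$. We have $\sP_{R_i'}f(\vx)=\sP_{R_i}f(Q^\top\vx)$. Choose $Q$ to be a rotation of the first two coordinates for which $Q^\top(\hbar\bZ^{n-1})$ lies in the set $\{\Lambda x_2-Tx_1\in2\pi\bZ\}$. Fix a non-zero smooth real radial function $\varphi$ supported in $\frac12\bB^{n-1}$. The function
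\[
g(\vx)=\varphi(\vx)\big(\cos\Lambda x_2-\cos Tx_1\big)
\]
vanishes on that set and is even in $x_1$. Define $f$ slice by slice through the planar range theorem, by $f(\cdot,\cdot,\vz'')=\frac12[1,g(\cdot,\vz'')]$. Then $f$ is supported in $\frac12\bB^n$, and $\hat f(\xi',\xi'')=\hat g(|\xi'|,\xi'')$ for $\xi'\in\bR^2$. In particular $f$ is smooth. Since $\sP_{R_i}f=g$ for all $i$, the data of $f$ in the second system vanish.

Polar coordinates in $\xi'$ give
\[
\|f\|_{H^\gamma(\bR^n)}^2\asymp\int_{\bR^{n-1}}|\hat g(\xi)|^2\,|\xi_1|\,(1+|\xi|)^{2\gamma}\rd\xi .
\]
On its own, the first term of $g$ gives an integral of order $\Lambda^{2\gamma}$, and the second gives one of order $T^{2\gamma+1}$. For small $h$, the triangle inequality yields $\|f\|_0^2\gtrsim T$ and $\|f\|_\bH^2\lesssim h^{-2s}+T^{2s+1}=2T^{2s+1}$. Every estimator thus has error at least $\rho\|f\|_0/\|f\|_\bH\gtrsim\rho T^{-s}$, as claimed.\qed

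\end{document}
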